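# Gisin's Theorem for Quantum Fields within Linear Optics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every pure state of a bosonic field that is entangled between two groups of modes violates a Bell inequality, but the observables in the existing proof have in general no known optical realization. We prove that passive interferometers, coherent light, photon counters and local feed-forward suffice. The result holds for any number of modes and any photon statistics, with one copy per run and no postselection. The one exception is the family of states with exactly three equal Schmidt coefficients, for which our test also needs an event-ready filter. We then determine when feed-forward can be omitted. Static linear optics reveals the nonclassicality of every state of Schmidt rank at least four. In contrast, for every Schmidt spectrum of rank two or three we construct a two-mode state that has a local hidden variable model for all static linear-optical measurements, with arbitrarily many coherent ancillas.

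## I. Introduction

Gisin's theorem states that every entangled pure state of two systems violates a Bell inequality [1,2]. It has been extended to many parties [3,4] and recently to genuine multipartite nonlocality [5]. Schlichtholz and Markiewicz [6] extended it to mode entanglement of quantum fields with undefined particle number, by building a Clauser–Horne (CH) inequality [7] on a Schmidt decomposition in Fock space.

All these results allow arbitrary local observables. For light this is a strong assumption, since the test of Ref. [6] projects onto superpositions of multimode states with different photon numbers. Its authors note that such projections often have no known realization, and they give a necessary condition for a test within passive linear optics.

Linear-optical Bell tests are known for particular states [8–11]. General measurements can be approached with a large supply of nonclassical ancillas [12]. With coherent ancillas only, the closest general result is that of Takeoka, Sasaki and Lütkenhaus [13], who showed that two orthogonal states can be discriminated using feed-forward. This handles Schmidt rank two. At higher rank it leaves the response to the remaining Schmidt vectors uncontrolled.

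In this paper we prove Gisin's theorem for bosonic fields with linear-optical measurements and coherent ancillas, with the qualification for one Schmidt spectrum stated above. We also show that without feed-forward the theorem holds exactly from Schmidt rank four upward.

The threshold at four builds on the work of de Gois, Santos and Vieira [14], who showed that finite classical communication can simulate a qutrit but not a ququart. Two of our auxiliary lemmas are versions of their results. The optical constructions, the test for low rank and the local model are what turn them into statements about fields.

## II. Preliminaries

### A. States and Bell tests

Alice and Bob hold countable families of bosonic modes $\{\hat a_i\}$ and $\{\hat b_l\}$, with Fock spaces $\mathcal F_A$ and $\mathcal F_B$ and vacuum $|\Omega\rangle$. Every pure state has a Schmidt decomposition [6]
$$
|\psi\rangle=\sum_{t=1}^{r}\lambda_t|F_t\rangle|G_t\rangle,\qquad \lambda_t>0,\quad 1\le r\le\infty. \tag{1}
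$$
It is entangled iff $r\ge2$. We assume nothing about its energy.

A behaviour $P(a,b|x,y)$ is *local* if it is a mixture of products $P_A(a|x)P_B(b|y)$. All our Bell inequalities have finitely many settings and outcomes.

### B. Linear-optical measurements

A *static receiver* sends finitely many signal modes and vacuum modes through a passive interferometer. It displaces output $k$ by $\gamma_k$ and counts the photons in all outputs and all untouched modes. Coherent states fed into the ancillary ports only change $\gamma$.

Let $T$, with $T^\dagger T=1$, be the transfer matrix from the signal modes to the outputs. A count pattern $\mathbf n$ with no photons in the untouched modes has the effect $|\phi_{\mathbf n}\rangle\langle\phi_{\mathbf n}|$, where
$$
\langle\phi_{\mathbf n}|=e^{-\|\gamma\|^2/2}\langle\Omega|\,e^{-\gamma^\dagger T\hat a}\prod_k\frac{[(T\hat a)_k+\gamma_k]^{n_k}}{\sqrt{n_k!}} . \tag{2}
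$$
This follows by evaluating both sides on coherent states.

An *adaptive receiver* has finitely many such stages. Each stage before the last counts only some of the modes, and later stages may depend on the same party's earlier counts. In both kinds of receiver every complete record has an effect of rank at most one.

A *measurement* is a receiver followed by a possibly random assignment of finitely many labels to its records. Every run receives a label, so nothing is postselected.

Exact displacements, exact number resolution and the monitoring of infinitely many modes are limits of finite devices with strong local oscillators and multiplexed on/off detectors. A strict violation of a finite inequality survives these approximations.

## III. Two measurement tools in Fock space

### A. Projections with static optics

In one mode every polynomial in $\hat a^\dagger$ splits into linear factors, a fact used in optical state engineering [15]. This fails for several modes. Products of linear factors nevertheless reach almost every direction in any finite-dimensional image of Fock space.

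**Lemma 1.** *Let $L$ be a bounded linear map from $\mathcal F_A$ onto a finite-dimensional space $Z$. There are a finite-dimensional subspace $Y\subset\mathcal F_A$ and a nonzero polynomial $h$ on $Z$ with the following property. Every point where $h\neq0$ has a neighbourhood $U$ and a constant $\kappa>0$ such that, for each $z\in U$, outcome $1$ of some static binary measurement has the effect $\kappa|\xi\rangle\langle\xi|$ with $\xi\in Y$ and $L\xi=z$. The same $Y$ serves for all maps sufficiently close to $L$.*

*Proof.* Consider the vectors
$$
\xi(s,t)=\prod_{k=1}^{n}\Big(s_k+\sum_{i=1}^{M}t_{ki}\hat a_i^\dagger\Big)|\Omega\rangle , \tag{3}
$$
and let $Y$ be their span. For small $\epsilon$, stack the blocks $\epsilon\bar t$, $\epsilon\bar t$ and $(1-2\epsilon^2\bar t^{\dagger}\bar t)^{1/2}$ to form $T$. Give them the displacements $\epsilon\bar s$, $-\epsilon\bar s$ and $0$, so that $\gamma^\dagger T=0$.

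By Eq. (2), one photon in each of the first $n$ outputs and none elsewhere has the effect $\epsilon^{2n}e^{-2\epsilon^2\|s\|^2}|\xi\rangle\langle\xi|$. The prefactor can be bounded below locally in $(s,t)$. Randomly relabelling $1$ as $0$ reduces it to a common constant.

Next we show that, for suitable $M$ and $n$, the polynomial map $\Phi(s,t)=L\xi(s,t)$ has a *regular point*, meaning a point with surjective differential. Write the coordinates of $L$ as $\langle f_i|\cdot\rangle$. Let $f_i^0$ be the lowest nonzero photon-number component of $f_i$, with $m_i$ photons. By Gaussian elimination we may choose the coordinates so that the $f_i^0$ are linearly independent. They remain independent after projection onto the Fock space of the first $M$ modes, for large $M$. Put $N=\max m_i$.

Every polynomial $p$ in $M$ variables with $p(0)\ne0$ agrees up to degree $N$ with a product of $n$ affine factors, where $n$ depends only on $M$ and $N$. To see this, start from the constant $p(0)$ and suppose a product agrees with $p$ below degree $m$. Powers of linear forms span the homogeneous polynomials, so the discrepancy in degree $m$ is $p(0)\sum\ell^m$ for a bounded number of linear forms $\ell$. Multiplying by $\prod(1+\ell^m)$ removes it, and each $1+\ell^m$ splits into $m$ affine factors.

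Hence the image of $\Phi_0=(\langle f_i^0|\xi\rangle)_i$ contains an open set, and $\Phi_0$ has a regular point by Sard's theorem. The substitution $t\to\tau t$ multiplies the $m$-photon component of $\xi$ by $\tau^m$. Therefore $\tau^{-m_i}\Phi_i(s,\tau t)\to\Phi_{0,i}(s,t)$ coefficientwise as $\tau\to0$. So $\Phi$ has a regular point too, and this persists under small changes of $L$.

The regular points form a Zariski-open set. Its image has nonempty interior and is constructible by Chevalley's theorem. It therefore contains a set $\{h\ne0\}$ with $h$ a nonzero polynomial. Near each point of this set the implicit function theorem gives a continuous right inverse of $\Phi$, which completes the proof. ∎

### B. Discrimination with feed-forward

For a receiver with effects $|\phi\rangle\langle\phi|$ define
$$
\mathcal B(u,v)=\sum_\phi|\langle\phi|u\rangle|\,|\langle\phi|v\rangle|\le\|u\|\,\|v\| . \tag{4}
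$$
This is a seminorm in each argument. Let $A$ be the sum of the effects with $|\langle\phi|u\rangle|>|\langle\phi|v\rangle|$. Then
$$
\langle u|1-A|u\rangle+\langle v|A|v\rangle\le\mathcal B(u,v). \tag{5}
$$

The next lemma is essentially the theorem of Ref. [13], which builds on Refs. [16,17]. We prove it in the form we need, with rank-one records and no decay assumption on the photon statistics.

**Lemma 2.** *For orthogonal $u,v\in\mathcal F_A$ and $\epsilon>0$, some adaptive receiver has $\mathcal B(u,v)\le\epsilon$.*

*Proof.* By Eq. (4) we may assume that $u,v$ are orthonormal and have at most $N$ photons in $M$ modes.

In one step we tap a mode $\hat a$ with reflectivity $\tau$, displace the tapped light by $\sqrt\tau\beta$ and count it. The Kraus operators
$$
K_n=e^{-\tau|\beta|^2/2}(1-\tau)^{\hat a^\dagger\hat a/2}e^{-\tau\bar\beta\hat a}\,\frac{\tau^{n/2}(\hat a+\beta)^n}{\sqrt{n!}}
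$$
preserve the photon cutoff. Fix $R\ge2\sqrt N$. On the cutoff space, uniformly for $|\beta|\le R$,
$$
K_1^\dagger K_1=\tau(\hat a+\beta)^\dagger(\hat a+\beta)+O(\tau^2),\qquad \sum_{n\ge2}K_n^\dagger K_n=O(\tau^2).
$$

For the current unnormalized pair put $m=\langle u|v\rangle$ and $w=\|u\|^2+\|v\|^2$. We track the sum of $|m|^2/w$ over all records, which is initially zero. Rescale one record to $w=1$, and let $m_n,w_n$ refer to $K_nu,K_nv$. The step increases its contribution by
$$
\sum_n\frac{|d_n|^2}{w_n},\qquad d_n=m_n-mw_n=\operatorname{tr}(XK_n^\dagger K_n),
$$
where $X=|v\rangle\langle u|-m(|u\rangle\langle u|+|v\rangle\langle v|)$.

Here $\operatorname{tr}X=0$, $\|X\|_1\le1$ and $|d_n|\le w_n$. Also $d_0=O(\tau)$ and $w_0=1-O(\tau)$. So the terms with $n\ne1$ add up to $O(\tau^2)$. For the remaining term,
$$
d_1=\tau(c+\Lambda\beta)+O(\tau^2),
$$
with $|c|=|\operatorname{tr}X\hat a^\dagger\hat a|\le N$ and $\Lambda$ a real-linear map of $\mathbb C$. There are two cases.

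- If $|\Lambda\beta|>N$ whenever $|\beta|=R$, solve $\Lambda\beta=-c$. The solution has $|\beta|\le R$, and $|d_1|^2/w_1\le|d_1|=O(\tau^2)$.
- Otherwise choose $|\beta|=R$ with $|\Lambda\beta|\le N$. Then $w_1\ge\tau R^2/4-O(\tau^2)$, so $|d_1|^2/w_1\le16N^2\tau/R^2+O(\tau^2)$.

Apply $J$ steps with $\tau=S/J$ to each mode. Since $\sum w=2$, the Cauchy–Schwarz inequality gives
$$
\Big(\sum|m|\Big)^2\le 64MSN^2/R^2+O(1/J).
$$

Finally, count all remaining photons. With $Q=1-|\Omega\rangle\langle\Omega|$, each earlier record contributes at most $|m|+2\|Qu\|\|Qv\|$ to $\mathcal B$. Averaged over its outcomes, each step is a pure-loss channel independent of $\beta$. Hence $\sum\|Qu\|^2$ and $\sum\|Qv\|^2$ are at most $Ne^{-S}$, and $\mathcal B\le\sum|m|+2Ne^{-S}$. Choose $S$, then $R$, then $J$ large. ∎

## IV. Gisin's theorem for linear optics

We can now prove the main result.

**Theorem 1.** *Let $|\psi\rangle$ be an entangled pure state of a bosonic field, with Schmidt decomposition (1).*

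*(a) If $4\le r\le\infty$, it violates a Bell inequality with static receivers.*

*(b) If $r=2$, or if $r$ is finite and the $\lambda_t$ are not all equal, it violates a Bell inequality with adaptive receivers.*

*(c) In the one remaining case, $\lambda_1=\lambda_2=\lambda_3=1/\sqrt3$, it does so after a local linear-optical filter whose success is registered before the settings are chosen.*

### A. Schmidt rank at least four

We use the following version of the zero-slope argument of Ref. [14], proved in Appendix A. The dot denotes the bilinear product.

**Lemma 3.** *Let $U,U'\subset\mathbb C^2\times\mathbb C$ be bounded open sets containing points $(p,q)$ and $(z,t)$ with $t=p\cdot z+q$, and let $\kappa>0$. On some finite subsets of $U$ and $U'$, the function $\kappa|t-p\cdot z-q|^2$ is not a mixture of products $f(p,q)g(z,t)$ with $0\le f,g\le1$.*

We must produce this function optically. The two parties' projections have to be matched with care, because $r$ may be infinite and the vectors (3) do not form a linear space.

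Apply Lemma 1 on Bob's side to the surjective map
$$
L_B\zeta=\big(\langle\psi|F_i\otimes\zeta\rangle\big)_{i=1}^4 ,
$$
obtaining a subspace $Y\subset\mathcal F_B$. On Alice's side, let $L_A\xi$ be the functional $\langle\psi|\xi\otimes\cdot\,\rangle$ restricted to $Y$. Apply Lemma 1 to $L_A$, regarded as a map onto its finite-dimensional image, obtaining a polynomial $h_A$.

Replace $F_1$ in the definition of $L_B$ by a nearby vector, still written $F_1$, with $h_A(L_AF_1)\ne0$. By the last sentence of Lemma 1, its conclusion still holds for $L_B$ with the same $Y$. Moreover, $h_A(\sum_ix_iL_AF_i)$ is now a nonzero polynomial in $x\in\mathbb C^4$.

For $x$ and $y$ in dense open subsets of $\mathbb C^4$, the parties therefore have static measurements with $L_A\xi_x=\sum_ix_iL_AF_i$, $\zeta_y\in Y$ and $L_B\zeta_y=y$. These give
$$
P(1,1|x,y)=\kappa_A\kappa_B\,|\langle\psi|\xi_x\otimes\zeta_y\rangle|^2=\kappa_A\kappa_B\,|x\cdot y|^2, \tag{6}
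$$
where $\kappa_A$ and $\kappa_B$ can be held constant near any such point.

The sets of points with this property are invariant under nonzero scalars, which can be absorbed in $\kappa_A$ and $\kappa_B$. They are thus dense and open also in the charts $x=(1,-p,-q)$ and $y=(t,z,1)$, where $x\cdot y=t-p\cdot z-q$.

Choose a small ball $U$ of Alice's points. The set $\{(z,p\cdot z+q):(p,q)\in U,\ z\in\mathbb C^2\}$ is open, so it contains a small ball $U'$ of Bob's points. By Lemma 3, finitely many of the probabilities (6) have no local model. A hyperplane separating them from the local polytope is the required Bell inequality. This proves (a).

### B. Unequal Schmidt coefficients

Here the inequality is explicit. Alice has binary settings $0,1,\dots,m$. Bob has a binary setting $0$ and a setting $1$ with outcomes $0,1,\dots,m$. Every local behaviour satisfies
$$
P(1,1|0,0)\le P(1,0|0,1)+\sum_{j=1}^m\big[P(0,1|j,0)+P(1,j|j,1)\big]. \tag{7}
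$$
Indeed, take a deterministic strategy in which both settings $0$ give outcome $1$. If Bob's setting $1$ gives $0$, the first term on the right equals one. If it gives $j\geq1$, one of the two terms with index $j$ equals one.

For $m=1$ this is the CH inequality, in the form used in Hardy's argument [18]. The additional settings let Alice treat Bob's records one at a time, so she only ever has to discriminate two pure states. Hardy-type inequalities with many auxiliary settings are also used in Ref. [5].

Let $r$ be finite and the $\lambda_t$ not all equal. Apply Lemma 1 to the coordinates $x_t=\langle F_t|\xi\rangle$ and $y_t=\langle G_t|\zeta\rangle$, obtaining polynomials $h_A$ and $h_B$. There are $x,y$ with
$$
\sum_t\lambda_t^3x_ty_t=0,\qquad h_A(x)\,h_B(y)\sum_t\lambda_tx_ty_t\ne0 . \tag{8}
$$
Otherwise the first polynomial, an irreducible quadratic form of rank $2r\ge4$, would divide one of the three factors of the second, by the Nullstellensatz. It cannot divide $h_A$ or $h_B$, and it divides the third factor only if all $\lambda_t$ coincide.

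Use the corresponding static measurements as settings $0$. Then $p_0=P(1,1|0,0)>0$. Bob's outcome $1$ prepares the unit vector $u\propto\sum\lambda_t\bar y_tF_t$ for Alice. Alice's outcome $1$ prepares the unit vector $v\propto\sum\lambda_t\bar x_tG_t$ for Bob. By Eq. (8), $\langle u\otimes v|\psi\rangle=0$. Hence $v'=\langle u|\psi\rangle\in\mathcal F_B$ is orthogonal to $v$.

For Bob's setting $1$, apply Lemma 2 to $v$ and $v'$. By Eq. (5) we can label finitely many records $\chi_1,\dots,\chi_m$ by $1,\dots,m$ and all others by $0$, so that
$$
\sum_{\chi\text{ labelled }0}|\langle\chi|v\rangle|^2+\sum_{j=1}^m|\langle\chi_j|v'\rangle|^2\le2\epsilon . \tag{9}
$$
Record $j$ leaves Alice with the unnormalized vector
$$
u_j=\langle\chi_j|\psi\rangle=\langle\chi_j|v'\rangle\,u+u_j^\perp,\qquad u_j^\perp\perp u .
$$
The number $m$ is now fixed. For Alice's setting $j$, Lemma 2 gives an effect $A_j$ for outcome $1$ with
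$$
\langle u|1-A_j|u\rangle+\langle u_j^\perp|A_j|u_j^\perp\rangle\le\epsilon/m . \tag{10}
$$

The probability $P(1,0|0,1)$ is at most the first sum in Eq. (9). The other terms of Eq. (7) satisfy
$$
P(0,1|j,0)\le\langle u|1-A_j|u\rangle,
$$
$$
P(1,j|j,1)=\langle u_j|A_j|u_j\rangle\le2|\langle\chi_j|v'\rangle|^2+2\langle u_j^\perp|A_j|u_j^\perp\rangle .
$$
The right-hand side of Eq. (7) is therefore at most $6\epsilon$. Since $p_0$ does not depend on $\epsilon$, the inequality is violated for $\epsilon<p_0/6$.

### C. Equal Schmidt coefficients

For $r=2$, Lemma 2 approximates every projective measurement on each two-dimensional Schmidt support. The two-qubit violation [2] is then reproduced, which completes (b).

For (c), choose a coherent state $|\alpha\rangle$ of finitely many modes that is not orthogonal to Alice's Schmidt support. Alice displaces her field by $-\alpha$ and passes the first $M$ modes through beam splitters of transmissivity $\eta>0$. She declares the run ready if no photon is reflected.

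The Kraus operator is $K=\eta^{\hat N_M/2}D(-\alpha)$, where $\hat N_M$ counts the photons in these modes. It is injective, and $K^\dagger K\to|\alpha\rangle\langle\alpha|$ strongly as $\eta\to0$ and $M\to\infty$. So for suitable $\eta$ and $M$, the compression of $K^\dagger K$ to the Schmidt support is positive definite and not scalar. The filtered state has rank three and unequal coefficients, and (b) applies.

The filter acts before the settings are chosen, so conditioning on it preserves the local bound [19]. This completes the proof of Theorem 1. ∎

## V. Examples

The two-mode squeezed vacuum has infinite Schmidt rank. Theorem 1(a) covers it, in agreement with Ref. [8], and also covers its image under arbitrary local unitaries, however nonlinear.

The bright GHZ state considered in Ref. [6] is
$$
\sum_{k,l\ge0}C_kC_l\,(\hat a_1^\dagger\hat a_2^\dagger\hat b_1^\dagger)^k(\hat a_3^\dagger\hat a_4^\dagger\hat b_2^\dagger)^l|\Omega\rangle .
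$$
The CH test constructed there has no known realization unless a photon is first subtracted. When $C_0C_1\ne0$, the terms with $k,l\in\{0,1\}$ already give four Schmidt vectors. Static receivers therefore suffice for the unmodified state.

For an example of rank three, send a two-photon Fock state onto a balanced beam splitter:
$$
\tfrac12|0;2\rangle+\tfrac1{\sqrt2}|1;1\rangle+\tfrac12|2;0\rangle .
$$
The vectors $\xi=(1+\hat a^\dagger)|\Omega\rangle$ and $\zeta=\hat b^\dagger(2\hat b^\dagger-1)|\Omega\rangle$ have the form (3), with $x=(1,1,0)$ and $y=(2\sqrt2,-1,0)$. They give $\sum\lambda_t^3x_ty_t=0$ and $\sum\lambda_tx_ty_t=1/\sqrt2$, so they serve as the settings $0$ in Eq. (7).

## VI. Necessary and sufficient condition for dispensing with feed-forward

The rank condition in Theorem 1(a) is optimal.

**Theorem 2.** *Fix Schmidt coefficients $\lambda_1,\dots,\lambda_r$ with $r\ge2$. All bosonic pure states with these coefficients violate a Bell inequality with static receivers if and only if $r\ge4$. For $r=2$ and $r=3$ there is such a state, with one mode per party, whose statistics are local for every finite family of static receivers.*

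The idea is to encode the entanglement in vectors that every static receiver distinguishes almost perfectly. No such receiver can then detect much coherence between them.

**Lemma 4.** *For every finite $r$ and $\epsilon>0$ there are orthonormal single-mode vectors $e_1,\dots,e_r$ such that $\mathcal B(e_i,e_j)\le\epsilon$ for all $i\ne j$ and all static receivers.*

*Proof.* Put $\ell(z)=(\operatorname{Re}z,\operatorname{Im}z,|z|^2)$. Choose disjoint sets $Z_1,\dots,Z_r\subset\mathbb C$ of $n$ points each with the following property. For $i\ne j$, any three distinct pairs $(z,z')\in Z_i\times Z_j$ give linearly independent vectors $\ell(z)-\ell(z')$.

Generic sets have this property. Three edges of a bipartite graph form a forest, so they can be ordered so that each introduces a new vertex. The image of $\ell$ lies in no affine plane, so that vertex can be placed to preserve independence. Each of the finitely many determinants is thus a nonzero polynomial.

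We have
$$
|z+\beta|-|z'+\beta|=\frac{[\ell(z)-\ell(z')]\cdot(2\operatorname{Re}\beta,\,2\operatorname{Im}\beta,\,1)}{|z+\beta|+|z'+\beta|},
$$
and the denominator is $O(1+|\beta|)$. By independence there is $c>0$ such that the squares of these differences, summed over any three such pairs, are at least $c$ for every $\beta\in\mathbb C$.

On a coherent input $|Rz\rangle$, a static receiver produces independent Poisson counts with means $|T_kRz+\gamma_k|^2$, where $\sum_k|T_k|^2=1$. With $\beta_k=\gamma_k/(RT_k)$, this gives
$$
\mathcal B(|Rz\rangle,|Rz'\rangle)=\exp\Big[-\frac{R^2}{2}\sum_{k:\,T_k\ne0}|T_k|^2\big(|z+\beta_k|-|z'+\beta_k|\big)^2\Big].
$$
The product over any three pairs is at most $e^{-cR^2/2}$. Hence at most two pairs in $Z_i\times Z_j$ have $\mathcal B>e^{-cR^2/6}$.

The vectors $\tilde e_i=n^{-1/2}\sum_{z\in Z_i}|Rz\rangle$ therefore satisfy
$$
\mathcal B(\tilde e_i,\tilde e_j)\le 2/n+n\,e^{-cR^2/6}
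$$
for every static receiver. Their Gram matrix tends to the identity as $R\to\infty$. Choose $n$ and then $R$ large, and orthonormalize. By Eq. (4), the resulting change in $\mathcal B$ is small uniformly over receivers. ∎

Lemma 4 makes the statistics approximately local. That is not enough, because the lemma holds in every dimension, while for $r\ge4$ rare records still give a violation. For $r\le3$ these records can be simulated exactly.

**Lemma 5.** *Let $r\le3$ and $|\psi\rangle=\sum_{ij}C_{ij}|e_i\rangle|e_j\rangle$, where the $e_i$ are orthonormal and $C$ is invertible with no zero entry. There is $\delta>0$, depending only on $C$, such that every finite family of rank-one measurements with $\mathcal B(e_i,e_j)\le\delta^2$ for all $i\ne j$ gives a local behaviour.*

The proof is in Appendix B. To obtain Theorem 2, let $C$ be the unitary Fourier matrix multiplied by $\operatorname{diag}(\lambda_1,\dots,\lambda_r)$, and take the vectors of Lemma 4 with $\epsilon=\delta^2$. The case $r\ge4$ is Theorem 1(a). ∎

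The model also covers lossy and on/off detectors, which coarse-grain static receivers. It covers homodyne detection as a limit, since the local polytope is closed.

**Corollary 1.** *Two copies of any entangled pure bosonic state violate a Bell inequality with static receivers. One copy is not always enough, even for a maximally entangled state of rank two.*

Indeed, two copies have Schmidt rank $r^2\ge4$.

Theorem 2 also shows that the necessary condition of Ref. [6] is not sufficient for static optics. That condition asks for an entangled projection onto fixed local photon numbers $(n,m)$. Give each party of our local state an extra mode in a nonvacuum coherent state. The state remains local, because this only changes $\gamma$. Its $(n,m)$ projection has the Schmidt rank of the original state truncated to at most $n$ and $m$ photons, which equals $r$ for large $n$ and $m$.

## VII. Concluding remarks

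We have shown that the Bell nonclassicality of pure mode-entangled bosonic states can be revealed without nonlinear media or nonclassical ancillas. Static optics suffices from Schmidt rank four upward, and for every entangled spectrum of lower rank it fails on some state.

Two limitations remain. First, we have not determined whether the event-ready filter can always be removed for a single copy of a state with three equal Schmidt coefficients. Second, Theorem 1 is an existence result. The violation can be very small, and we give no state-independent bound on the number of settings or optical elements. Quantitative versions that include realistic losses are a natural next step.

## Appendix A: Proof of Lemma 3

The mechanism is that of Ref. [14], written here in local affine coordinates.

Suppose that a mixture exists on all finite subsets. Partition $U$ and $U'$ into finitely many small cells, choose one point in each, and extend the resulting $f,g$ to be constant on cells. The pairs with $0\le f\le1_U$ and $0\le g\le1_{U'}$ form a compact metrizable set in the weak $L^2$ topology. As the cells shrink, a subsequence of the mixtures converges to a probability measure $\varpi$ on this set. Testing against product functions shows that
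$$
\int f\otimes g\,d\varpi=\kappa|t-p\cdot z-q|^2\quad\text{in }L^2(U\times U'). \tag{A1}
$$

For $c\in\mathbb C$ define
$$
\mathcal Rg(p,q)=\int g(z,p\cdot z+q)\,dz,\qquad H_{f,g}(c)=\int f(p,q)\,\mathcal Rg(p,q+c)\,dp\,dq .
$$
A Fourier transform in the last complex variable gives
$$
\widehat{\mathcal Rg}(p,k)=\int\hat g(z,k)\,e^{i\operatorname{Re}(\bar k\,p\cdot z)}dz .
$$
By Plancherel's theorem in $\mathbb C^2=\mathbb R^4$,
$$
|k|^4\int|\widehat{\mathcal Rg}(p,k)|^2dp=(2\pi)^4\int|\hat g(z,k)|^2dz .
$$
So all second $q$-derivatives of $\mathcal Rg$ have $L^2$ norm at most $4\pi^2\|g\|_2$. For bounded $p$, the function $\mathcal Rg$ is itself bounded and has bounded support. Translations are continuous in $L^2$, so $H_{f,g}$ is twice continuously differentiable, with bounds uniform in $f$ and $g$.

Pair Eq. (A1) with test functions of $t-p\cdot z-q$ and use continuity in $c$. This gives
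$$
\int H_{f,g}(c)\,d\varpi=\kappa|c|^2H_{1_U,1_{U'}}(c). \tag{A2}
$$
Setting $c=0$ shows that, for $\varpi$-almost every pair, $\mathcal Rg=0$ almost everywhere on $\{f>0\}$.

The weak gradient of a Sobolev function vanishes almost everywhere on its zero set [20]. Applying this twice, for almost every fixed $p$, gives $\Delta_q\mathcal Rg=0$ almost everywhere on $\{f>0\}$. The left side of Eq. (A2) thus has zero Laplacian at $c=0$.

The right side has Laplacian $4\kappa H_{1_U,1_{U'}}(0)$ there. This is positive, because $U$ and $U'$ are open and contain a pair with $t=p\cdot z+q$. We have reached a contradiction. ∎

## Appendix B: The local hidden variable model

### 1. A bounded product representation

There are a constant $c_0$, a probability space, and functions on $\mathbb C^3$ with $0\le f_\omega(v),g_\omega(v)\le c_0\|v\|^2$ such that
$$
|v\cdot w|^2=\int f_\omega(v)g_\omega(w)\,d\omega . \tag{B1}
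$$
This was proved in Ref. [14], and for qubits in Ref. [21]. We include a short derivation.

For complex scalars $p,q,z,t$, put $c=t-pz-q$. Consider the sets of $(\zeta,h)\in\mathbb C\times\mathbb R$ defined respectively by
$$
h>|\zeta+\bar p|^2+\operatorname{Re}q-\tfrac12|p|^2,\qquad h<\operatorname{Re}t+\tfrac12|z|^2-|\zeta-z|^2 .
$$
The first depends only on $(p,q)$ and the second only on $(z,t)$. Their intersection has height $\operatorname{Re}c-2|\zeta-(z-\bar p)/2|^2$ wherever this is positive. Its volume is therefore $\frac\pi4(\operatorname{Re}c)_+^2$.

Multiplying $(p,q,t)$ by $1,i,-1,-i$ and adding the four volumes gives $\frac\pi4|c|^2$. For bounded parameters the intersections lie in a fixed box. This represents $|c|^2$ by bounded nonnegative products over a finite measure space.

Near any pair of unit vectors, a change of basis $v\to Vv$, $w\to\bar Vw$ with $V$ unitary lets us write $v\propto(1,-p,-q)$ and $w\propto(t,z,1)$ with bounded parameters. Partition the two unit spheres into finitely many cells, so that every product of cells lies in one such neighbourhood. Adding the representations restricted to these products, and extending by homogeneity, gives Eq. (B1).

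### 2. Proof of Lemma 5

We group the outcomes, expand the probabilities into nonnegative products and absorb a small signed remainder. The same general scheme appears in the qubit model of Ref. [5], which treats nearly uniform ensembles.

Identify an outcome $\phi$ with the vector $a=(\langle\phi|e_i\rangle)_i$, omitting zero vectors. For each setting,
$$
\sum_aaa^\dagger=1,\qquad\sum_a|a_ia_j|\le\delta^2\quad(i\ne j).
$$
The same holds for Bob's outcomes $b$, and $P(a,b)=|a^TCb|^2$. Put $\mu(a)=\|a\|^2$ and $\nu(b)=\|b\|^2$, and let $\tilde a,\tilde b$ be the normalized vectors. All implied constants below depend only on $C$.

A *response* assigns to each setting a summable real function on its outcomes. It is *balanced* if its total mass is the same for all settings. Any nonnegative combination of products of nonnegative balanced responses is a multiple of a local behaviour, and we call it local too. We will write $P$ as a sum of four such terms.

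An outcome is *regular of class $i$* if $|\tilde a_l|\le\delta$ for all $l\ne i$, and *rare* if it belongs to no class. For a rare outcome, $\tilde a$ has one component of modulus at least $r^{-1/2}$ and another of modulus above $\delta$. The rare outcomes therefore have total weight $O(\delta)$, and each class has weight $1+O(\delta)$.

Let $d_i$ be the normalized restriction of $\mu$ to class $i$. Let $\nu_j$ be the restriction of $\nu$ to class $j$, and $d'_j$ its normalization. The responses $d_i$ and $d'_j$ are balanced.

Put $\Gamma=\lambda_{\min}^2/(4r)$. For a rare $a$, write $v=C^T\tilde a$, so that $\|v\|\le1$, and choose an index $j(a)$ with $|v_{j(a)}|^2\ge4\Gamma$. Define $i(b)$ symmetrically from $C\tilde b$.

**Step 1: both outcomes rare.** For each $(i,j)$, apply Eq. (B1) to $P=\mu(a)\nu(b)|v\cdot\tilde b|^2$ on the rare outcomes with $j(a)=j$ and $i(b)=i$. The factors are bounded by $c_0\mu$ and $c_0\nu$, so their masses are $O(\delta)$. Balance them by adding setting-dependent nonnegative multiples of $d_i$ and $d'_j$, of size $O(\delta)$.

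This gives a local $Q_1$ that equals $P$ on pairs of rare outcomes. For a fixed rare $a$, its restriction to regular $b$ is $O(\delta)\mu(a)$ times $d'_{j(a)}$. The symmetric statement holds for rare $b$.

**Step 2: one outcome rare.** Fix $j$, and consider rare $a$ with $j(a)=j$ and regular $b$. Let $0<\theta^2\le\Gamma$. We claim that, for $\delta$ sufficiently small compared with $\theta^2$,
$$
P(a,b)=2\Gamma\mu(a)\nu_j(b)+\int\alpha_\omega(a)\beta_\omega(b)\,d\omega . \tag{B2}
$$
Here the measure has mass $O(1)$, the factors satisfy $0\le\alpha_\omega\le O(1)\mu$ and $0\le\beta_\omega\le O(1)\nu$, and
$$
\int\alpha_\omega(a)\operatorname{osc}(\beta_\omega)\,d\omega=O(\theta^2+\delta)\,\mu(a). \tag{B3}
$$
The symbol $\operatorname{osc}$ denotes the largest difference between the masses at two settings.

To prove the claim, treat each class $l$ of $b$ separately, and split Alice's outcomes according to the size of $|v_l|$.

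If $|v_l|<\theta$, then $l\ne j$. Let $D$ be diagonal, with entry $1$ in position $l$ and $\theta$ elsewhere. Then $v\cdot\tilde b=(Dv)\cdot(D^{-1}\tilde b)$, with $\|Dv\|^2\le2\theta^2$ and $\|D^{-1}\tilde b\|^2\le2$. Equation (B1) gives products that contribute $O(\theta^2)\mu(a)$ to Eq. (B3).

If $|v_l|\ge\theta$, expand the difference between $\tilde b\tilde b^\dagger$ and the $l$th coordinate projector in a basis of Hermitian matrices. This gives real functions with $|u_s|,|w_s|\le1$ and a constant $\delta'=O(\delta)$ such that
$$
\begin{aligned}
|v\cdot\tilde b|^2&=|v_l|^2+\delta'\sum_{s=1}^{r^2}u_s(v)w_s(\tilde b)\\
&=\big(|v_l|^2-r^2\delta'\big)+\frac{\delta'}2\sum_{s,\pm}(1\pm u_s)(1\pm w_s).
\end{aligned}
$$
The first bracket is nonnegative. For $l=j$ it is at least $2\Gamma$, which supplies the first term of Eq. (B2). It multiplies $\nu_l$, whose oscillation is $O(\delta)$, and the other terms carry the factor $\delta'$. This proves the claim.

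Add multiples of $d'_j$ to raise the mass of each $\beta_\omega$ to its maximum over settings, and call the result $\bar\beta_\omega$. For fixed $a$,
$$
P(a,\cdot)-Q_1(a,\cdot)-\int\alpha_\omega(a)\bar\beta_\omega\,d\omega=c(a)\,d'_j,
$$
where $c(a)=[2\Gamma+O(\theta^2+\delta)]\mu(a)$. Choose $\theta$ and then $\delta$ small enough that $c(a)\ge0$. Every term on the left is a balanced response of Bob, so $c(a)$ does not depend on his setting.

On rare $a$, the difference $P-Q_1$ is thus a nonnegative combination of products in which Bob's factors are balanced and Alice's have mass $O(\delta)$. Balance Alice's factors by adding multiples of $d_1$. This gives a local $Q_2$ that equals $P-Q_1$ for rare $a$ and vanishes for rare $b$. Construct $Q_3$ in the same way with the parties exchanged.

**Step 3: both outcomes regular.** The remainder $Q_4=P-Q_1-Q_2-Q_3$ is nonsignalling and supported on pairs of regular outcomes. Put $d=\sum_id_i$ and $d'=\sum_jd'_j$. Then
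$$
Q_4=\sum_{ij}|C_{ij}|^2d_i\otimes d'_j+E,\qquad E=\int\alpha_\omega\otimes\beta_\omega\,d\omega,
$$
with new signed factors satisfying $|\alpha_\omega|\le d$ and $|\beta_\omega|\le d'$, and a measure of mass $O(\delta)$.

For the parts coming from $Q_1,Q_2,Q_3$, this form holds by construction. For $P$, note that on class $i$ the matrix $aa^\dagger/d_i(a)$ is within $O(\delta)$ of the $i$th coordinate projector, and that $P$ is bilinear in $aa^\dagger$ and $bb^\dagger$.

Let $m_x(\alpha)$ be the mass of $\alpha$ at setting $x$, and fix a setting $x_0$. The linear map
$$
\Pi\alpha=\alpha-[m_x(\alpha)-m_{x_0}(\alpha)]\,d_1
$$
produces balanced responses, and $|\Pi\alpha_\omega|\le7d$. Define $\Pi'$ likewise for Bob. Since $E$ is nonsignalling, $(\Pi\otimes\Pi')E=E$. After rescaling, we may therefore take all factors of $E$ to be balanced, with the same pointwise bounds and a measure of mass $\sigma=O(\delta)$. Then
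$$
Q_4=\sum_{ij}\big(|C_{ij}|^2-\sigma\big)d_i\otimes d'_j+\frac12\sum_\pm\int(d\pm\alpha_\omega)\otimes(d'\pm\beta_\omega)\,d\omega .
$$
No entry of $C$ vanishes, so $Q_4$ is local for small $\delta$. Hence $P$ is local. No constant depends on the number of settings or outcomes, which proves Lemma 5. ∎
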